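\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathbb H}
\newcommand{\eps}{\epsilon}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\SL}{\operatorname{SL}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}

\title{A short proof of Waibel's bounds for norms of theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Waibel's uniform bound for the Petersson norm of the cuspidal part of a theta series. It rests on an elementary count of orthogonal pairs of lattice vectors and uses no Jordan splittings, no evaluation of Gauss sums and no bounds for individual representation numbers. All ranks $m\ge 3$ are treated at once, and for $m\ge5$ the result is stronger.
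\end{abstract}

\maketitle

\section{Introduction}

\subsection{Theta series in a genus}
Let $Q$ be a positive definite, symmetric, integral $m\times m$ matrix with even diagonal, and let $q(x)=\frac12x^TQx$. Its level $N$ is the least positive integer for which $NQ^{-1}$ is integral with even diagonal. The series
\[
\theta(Q,z)=\sum_{x\in\Z^m}e(q(x)z)
\]
is a modular form of weight $\frac m2$ for $\Gamma_0(N)$. Its multiplier has modulus one and is shared by all forms in the genus of $Q$, cf.\ \cite[Chapter 10]{Iw} and \cite[\S2]{Sh}. We write $\theta(\gen Q,z)$ for Siegel's weighted mean over the genus and consider
\[
f(z)=\theta(Q,z)-\theta(\gen Q,z),\qquad g(z)=\theta(Q,z)-\theta(Q',z),
\]
where $Q'$ is any form in the genus of $Q$. The coefficients of $f$ measure how far the representation numbers of $q$ are from their local prediction. To estimate them uniformly in $Q$, one needs a bound for
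\[
\langle f,f\rangle=\int_{\Gamma_0(N)\backslash\Ha}|f(z)|^2y^{\frac m2-2}\,dx\,dy.
\]

\subsection{Bounds for the norm}
Such bounds were found for $m=4$ by Fomenko \cite{Fo}, Schulze-Pillot \cite{SP2} and Rouse \cite{Ro}, and for $m\ge3$ by Blomer, see \cite{Bl1,Bl2} and the appendix of \cite{Sa}. Waibel \cite{Wa} improved them considerably. For instance, if $m\ge4$ and $\det Q\asymp N$, he lowered Blomer's bound $N^{m-2+\eps}$ to $N^{\frac m2-1+\eps}$.

Let $n_m\mid\dots\mid n_2\mid n_1$ be the elementary divisors of $Q$. They depend only on the genus, and $n_1\mid N\mid 2n_1$. For $1\le s\le m$ we put
\begin{equation}\label{eq:F}
F(Q,s)=\prod_{i=1}^m n_i^{\sigma_i},\qquad \sigma_i=\min(i,s)-\min(i-1,s).
\end{equation}
Note that $0\le\sigma_i\le1$ and $\sum_i\sigma_i=s$. Hence $F(Q,s)\le N^s$, and $F(Q,s)$ increases with $s$ up to $F(Q,m)=\det Q$.

Up to a factor bounded in terms of $m$, this is the function $F$ of \cite{Wa}. Indeed, the exponent of $p$ in \eqref{eq:F} is $\sum_{j\ge1}\min(\#\{i: v_p(n_i)\ge j\},s)$. Waibel uses this formula with the exponents of a Jordan splitting of $q$ in place of the $v_p(n_i)$, and includes a factor between $1$ and $2^m$. The two lists of exponents agree for odd $p$ and differ termwise by at most one for $p=2$.

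\begin{thm}\label{thm:main}
For $m\ge3$ we have
\[
\langle f,f\rangle,\ \langle g,g\rangle\ll\Big(\frac{N^{\frac m2}}{F(Q,\frac m2)}+\frac{N}{(\det Q)^{\frac1m}}\Big)\tau(N)\log^2(2N).
\]
\end{thm}

This contains the main theorem of \cite{Wa}, and $q$ need not be primitive.

\begin{kor}[{\cite[Theorem 1]{Wa}}]\label{cor:main}
We have
\[
\langle f,f\rangle,\ \langle g,g\rangle\ll N^\eps\cdot
\begin{cases}
N(\det Q)^{-1/3}&\text{if }m=3,\\
N^2F(Q,2)^{-1}+N(\det Q)^{-1/4}&\text{if }m=4,\\
N^{m/2}F(Q,\frac{m-1}2-\frac1m)^{-1}&\text{if }m\ge5.
\end{cases}
\]
\end{kor}

For $m\ge5$ the theorem can be better than the corollary by a power of $N$. In the genus of $x_1^2+p(x_2^2+\dots+x_m^2)$, it gives $N^{\frac1m+\eps}$ in place of $N^{\frac12+\frac1m+\eps}$.

A few more lines recover the refinement for diagonal forms in \cite[Theorem 2]{Wa}.

\begin{thm}\label{thm:diag}
If $m\ge3$ and $Q$ is diagonal with entries $a_1\le\dots\le a_m$, then
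\[
\langle f,f\rangle\ll\Big(\frac{N^{\frac m2}}{F(Q,\frac m2)}+\frac N{\sqrt{a_{m-1}a_m}}\Big)\tau(N)\log^2(2N).
\]
\end{thm}

\subsection{The method}
Like Blomer, Rouse and Waibel, we expand at the cusps and apply Parseval's identity. This leads to pairs of lattice vectors of equal length. Waibel obtains the expansions by splitting $q$ locally and evaluating the Gauss sums, with several cases at $2$. He counts the pairs through $\sum r(n)^2\le\max r(n)\sum r(n)$, where $r(n)$ is estimated by the divisor bound for binary forms. The resulting $2m-1$ terms are then bounded using the level and determinant of an auxiliary form. We replace these steps as follows.

First, only the size and the support of the Gauss sums matter, and each follows from a shift of the summation variable. The outcome, Lemma \ref{lem:cusp}, is known: for $m=4$, Rouse \cite[\S4]{Ro} derives it from Scheithauer's formula for the Weil representation \cite{Sch}.

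Second, $|\xi|=|\eta|$ means that $\xi+\eta$ is orthogonal to $\xi-\eta$. This substitution is classical, cf.\ \cite[\S4]{BGHM}. It makes the equation linear in each variable, so that the solutions can be counted in an arbitrary real lattice.

Third, the resulting bound is logarithmically convex in the logarithm of the radius, so it suffices to test two radii. At the smaller one there is nothing to count. At the larger one we only need that a nonzero integer determinant is at least one in absolute value.

Wang and Yi \cite[\S3]{WY} have recently bounded norms of vector-valued theta series of rank $m>4$. They also control products of successive minima by determinants, and we borrow their projection argument for Theorem \ref{thm:diag}. For lattices attached to Eichler orders, finer counts of pairs of equal norm are given in \cite{KNS}.

\medskip
\textit{Notation and conventions.} Throughout, $m\ge3$, $k=\frac m2$, $z=x+iy$ and $e(z)=e^{2\pi iz}$. The number of divisors of $N$ is $\tau(N)$, and $(a,b)$ is the greatest common divisor of two integers. Implied constants depend only on $m$, and on $\eps$ where it occurs.

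\section{Expansions at the cusps}

Let $L\subset\R^m$ be a lattice with Gram matrix $Q$, so that $q(v)=\frac12|v|^2$. Its dual $L^*$ satisfies $L^*/L\cong\bigoplus_i\Z/n_i\Z$. In what follows, $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ runs through representatives of $\Gamma_0(N)\backslash\SL_2(\Z)$ with $c>0$. To each $\gamma$ we attach
\[
w=\frac N{(c,N)},\qquad \Lambda=L+cL^*,\qquad E=[\Lambda:L]=\prod_{i=1}^m\frac{n_i}{(n_i,c)}.
\]
Since $\Lambda\subset L^*$ and $w\Lambda\subset L$, we have
\begin{equation}\label{eq:min}
w|\xi|^2\in\Z\qquad\text{for all }\xi\in\Lambda.
\end{equation}

\begin{lemma}\label{lem:cosets}
We have $\sum_\gamma w^{-1}\le\tau(N)$, and $w^s/E\le N^s/F(Q,s)$ for $1\le s\le m$.
\end{lemma}

\begin{proof}
Two matrices $\gamma,\gamma'$ lie in the same coset if and only if $N\mid c'd-cd'$. Thus a coset with $(c,N)=t$ is determined by the residue $d\,(c/t)^{-1}$ modulo $w=N/t$, and each divisor $w$ of $N$ occurs at most $w$ times. For the second claim, multiply the inequalities $n_i/(n_i,c)\ge\max(1,n_iw/N)\ge(n_iw/N)^{\sigma_i}$.
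\end{proof}

We abbreviate $\theta=\theta(Q,\cdot)$ and write $\phi_\gamma(z)=((cz+d)/i)^{-k}\phi(\gamma z)$ for a function $\phi$ on $\Ha$.

\begin{lemma}\label{lem:cusp}
We have
\[
\theta_\gamma(z)=\sum_{\xi\in\Lambda}\alpha_\gamma(\xi)\,e\Big(\frac{|\xi|^2z}8\Big)\qquad\text{with }|\alpha_\gamma(\xi)|^2\le\frac1E,
\]
and $\alpha_\gamma(0)$ is the same for all forms in the genus of $Q$.
\end{lemma}

\begin{proof}
Write $\gamma z=\frac ac-\frac1{c(cz+d)}$. Poisson summation on each class of $L/cL$ gives
\[
\theta_\gamma(z)=\sum_{\mu\in L^*}\frac{G(\mu)}{\sqrt{c^m\det Q}}\,e\Big(q(\mu)\Big(z+\frac dc\Big)\Big),\qquad
G(\mu)=\sum_{v\in L/cL}e\Big(\frac{aq(v)+\mu\cdot v}c\Big).
\]
Forms in one genus have the same determinant and are equivalent modulo $c$, which proves the last claim.

Let $K=L\cap cL^*$. Then $[cL^*:K]=E$, so $[K:cL]=\det Q/E$. In
\[
|G(\mu)|^2=\sum_{u\in L/cL}e\Big(\frac{aq(u)+\mu\cdot u}c\Big)\sum_{v\in L/cL}e\Big(\frac{a\,u\cdot v}c\Big)
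\]
the inner sum vanishes unless $u\in K$, because $(a,c)=1$. Hence $|G(\mu)|^2\le c^m\det Q/E$.

For $u\in K$ we have $q(v+2u)\equiv q(v)\pmod c$, and therefore $G(\mu)=e(2\mu\cdot u/c)G(\mu)$. So $G(\mu)\ne0$ forces $\xi=2\mu$ to lie in the dual of $c^{-1}K=c^{-1}L\cap L^*$, which is $\Lambda$.
\end{proof}

In particular, $f$ and $g$ are cusp forms.

\section{Orthogonal pairs and the inner product}

We now prove Theorem \ref{thm:main} and Corollary \ref{cor:main}. The two lemmas that we need hold for arbitrary real lattices.

\begin{lemma}\label{lem:pairs}
Let $b_1,\dots,b_m$ be a basis of $\R^m$, let $H_1\ge\dots\ge H_m\ge1$, and put $B=\{\sum_i v_ib_i: v_i\in\Z,\ |v_i|\le H_i\}$. Then
\[
\#\{(u,v)\in B^2:u\cdot v=0\}\ll H_1H_2(H_3\cdots H_m)^2\log(2H_2).
\]
\end{lemma}

\begin{proof}
Let $B_0=\{v_1b_1+v_2b_2:v_i\in\Z,\ |v_i|\le2H_i\}$. For fixed $u$, two solutions $v\in B$ of $u\cdot v=0$ with the same $v_3,\dots,v_m$ differ by a solution in $B_0$. Hence we may replace the range of $v$ by $B_0$ at the cost of a factor $O(H_3\cdots H_m)$. We then fix $v$ and do the same for $u$. It remains to show that $B_0^2$ contains $O(H_1H_2\log (2H_2))$ orthogonal pairs.

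There are $O(H_1H_2)$ pairs with $u=0$. If $u=u_1b_1\ne0$, then $v_2$ determines $v_1$, and we again get $O(H_1H_2)$ pairs. This settles $u_2=0$, and likewise $v_2=0$.

For the other pairs we may assume by symmetry that $\gcd(v_1,v_2)\le\delta:=\gcd(u_1,u_2)$. Here $\delta\le2H_2$, and each $\delta$ arises from $O(H_1H_2/\delta^2)$ vectors $u$. Given $u$, the vector $v$ lies on a fixed line through $0$, and $v=\pm\gcd(v_1,v_2)v_0$ for a primitive lattice vector $v_0$ on that line. This leaves at most $2\delta$ choices for $v$. Summing $H_1H_2/\delta$ over $\delta\le2H_2$ completes the proof.
\end{proof}

We call a basis of a lattice in $\R^m$ \emph{reduced} if
\[
|b_1|\le\dots\le|b_m|\qquad\text{and}\qquad|b_1|\cdots|b_m|\le2^{m(m-1)/4}|\det(b_1,\dots,b_m)|.
\]
By a theorem of Hermite, every lattice has such a basis, cf.\ \cite[Proposition 1.6]{LLL}. Cramer's rule and Hadamard's inequality show that the coordinates of $v=\sum_i v_ib_i$ then satisfy $|v_i|\ll|v|/|b_i|$.

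\begin{lemma}\label{lem:sum}
Let $w\ge1$, and let $\Lambda\subset\R^m$ be a lattice whose nonzero vectors have length at least $w^{-1/2}$. For a reduced basis, put $h_i=\max(1,|b_i|^{-1})$ and $P=h_1h_2(h_3\cdots h_m)^2$. Then
\[
S(\Lambda):=\sum_{\substack{\xi,\eta\in\Lambda\\|\xi|=|\eta|>0}}|\xi|^{2-m}e^{-|\xi|^2/2}\ll(w^{k-1}+P)\log^2(2w).
\]
\end{lemma}

\begin{proof}
For $R>0$ put $H_i=\max(1,R/|b_i|)$ and
\[
W(R)=R^{2-m}H_1H_2(H_3\cdots H_m)^2.
\]
Let $R_j=2^jw^{-1/2}$. If $R_j\le|\xi|=|\eta|<2R_j$, then $\xi+\eta$ and $\xi-\eta$ are orthogonal and their coordinates are $O(R_j/|b_i|)$. Since $R_j/|b_2|\le2^j$, Lemma \ref{lem:pairs} gives
\[
S(\Lambda)\ll\sum_{j\ge0}(j+1)W(R_j)e^{-R_j^2/2}.
\]
Each $\log H_i$ is a convex function of $\log R$, and hence so is $\log W$. As $W(R_0)=w^{k-1}$ and $W(1)=P$, it follows that $W(R)\le w^{k-1}+P$ for $R_0\le R\le1$. The indices $j$ in this range are $O(\log(2w))$, so their contribution is as claimed. For $R>1$ we have $W(R)\le R^mP$, so the other indices contribute $O(P\log(2w))$.
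\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal F$ be the standard fundamental domain of $\SL_2(\Z)$ and set
\[
J(Q)=\sum_\gamma\int_{\mathcal F}|\theta_\gamma(z)-\alpha_\gamma(0)|^2y^{k-2}\,dx\,dy.
\]
The constant terms for $Q$ and $Q'$ agree, so $\langle g,g\rangle\le2J(Q)+2J(Q')$. Moreover, $f$ is a convex combination of forms $g$. As the asserted bound depends only on the genus, it suffices to prove it for $J(Q)$.

Replacing $\gamma$ by another representative multiplies $\theta_\gamma$ by a constant of modulus one, and $z\mapsto z+1$ permutes the cosets. Hence $\sum_\gamma|\theta_\gamma-\alpha_\gamma(0)|^2$ has period $1$. We enlarge $\mathcal F$ to the strip $|x|\le\frac12$, $y\ge\frac12$, and replace the integral over $x$ by the mean over $[0,8N]$. By \eqref{eq:min}, each $\theta_\gamma$ has period $8N$. Parseval's identity and Lemma \ref{lem:cusp} yield
\[
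J(Q)\le\sum_\gamma\frac1E\sum_{\substack{\xi,\eta\in\Lambda\\|\xi|=|\eta|>0}}\int_{1/2}^\infty e^{-\pi|\xi|^2y/2}y^{k-2}\,dy\ll\sum_\gamma\frac{S(\Lambda)}E.
\]
In the last step we used $\frac\pi2y\ge\frac12+\frac y2$ and $k>1$. By \eqref{eq:min}, Lemma \ref{lem:sum} applies to any reduced basis of $\Lambda$. Together with Lemma \ref{lem:cosets} it gives
\begin{equation}\label{eq:J}
J(Q)\ll\Big(\frac{N^k}{F(Q,k)}+\max_\gamma\frac{wP}E\Big)\tau(N)\log^2(2N).
\end{equation}

To estimate $P$, we show that $(h_1\cdots h_m)^2\le E$. Let $b_1,\dots,b_r$ be the basis vectors of length less than $1$, where we may assume $r\ge1$. They span a lattice $M\subset\Lambda\subset L^*$, and $M\cap L$ has index $t\le E$ in $M$. The inner products between a basis of $M$ and a basis of $M\cap L$ form an integral matrix with determinant $\pm t\det(b_i\cdot b_j)_{i,j\le r}\ne0$. By Hadamard's inequality,
\[
1\le t\,|b_1|^2\cdots|b_r|^2\le E(h_1\cdots h_m)^{-2}.
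\]
Since $h_1,h_2$ are the two largest of the $h_i$, we obtain $P\le(h_1\cdots h_m)^{2-\frac2m}\le E^{1-\frac1m}$. Lemma \ref{lem:cosets} with $s=m$ now gives
\[
\frac{wP}E\le\frac w{E^{1/m}}\le\frac N{(\det Q)^{1/m}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We have $\tau(N)\log^2(2N)\ll N^\eps$, which settles $m=4$. For $m=3$, the inequalities $n_3\le n_2\le n_1\le N\le2n_1$ give
\[
\frac{N^{3/2}}{F(Q,\frac32)}\le2\Big(\frac N{n_2}\Big)^{\frac12}\le2\Big(\frac{N^2}{n_2n_3}\Big)^{\frac13}\le\frac{2N}{(\det Q)^{1/3}}.
\]
For $m\ge5$ let $s=\frac{m-1}2-\frac1m$ and $F=F(Q,s)$. Then $F\le F(Q,k)\le\det Q$. Since $F\le N^s$ and $s(1-\frac1m)=k-1-\frac{m-2}{2m^2}$, we also have $F^{1-1/m}\le N^{k-1}$. Therefore
\[
\frac{N^k}{F(Q,k)}+\frac N{(\det Q)^{1/m}}\le\frac{N^k}F+\frac{NF^{1-1/m}}{F}\le\frac{2N^k}F.\qedhere
\]
\end{proof}

\section{Diagonal forms}

The other classes in the genus of a diagonal form need not be diagonal, so we have to bound $\langle f,f\rangle$ by $J(Q)$ alone. Only here do we use Siegel's theorem that $\theta(\gen Q,\cdot)$ is orthogonal to all cusp forms, see \cite{Si} and \cite{SP1}.

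\begin{proof}[Proof of Theorem \ref{thm:diag}]
We argue as in \cite[\S3.1]{WY}. By Siegel's theorem, $\langle f,f\rangle=\langle\theta,f\rangle$. As before, $\sum_\gamma\alpha_\gamma(0)\overline{f_\gamma}$ has period $1$. It has mean zero on horizontal lines, so its integral over the part $y>1$ of $\mathcal F$ vanishes. Thus
\[
\langle f,f\rangle=\sum_\gamma\int_{\mathcal F}\big(\theta_\gamma-\mathbf 1_{y>1}\alpha_\gamma(0)\big)\overline{f_\gamma}\,y^{k-2}\,dx\,dy,
\]
and the Cauchy--Schwarz inequality gives $\langle f,f\rangle\ll J(Q)+\sum_\gamma E^{-1}$. By Lemma \ref{lem:cosets}, the last sum is at most $\sum_\gamma w^{k-1}/E\le\tau(N)N^k/F(Q,k)$.

Let $\ell_1,\dots,\ell_m$ be an orthogonal basis of $L$ with $|\ell_i|^2=a_i$, and put $t_i=a_i/(a_i,c)$. Then $E=t_1\cdots t_m$, and $t_i\ge a_iw/N$ because $a_i\mid N$. Sorted by length, the vectors $\ell_i/t_i$ form a reduced basis of $\Lambda$, and $\max(1,|\ell_i/t_i|^{-1})\le\sqrt{t_i}$. In $P$ the exponent $1$ falls on the two largest factors, so moving it to any other two cannot decrease the product. Hence
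\[
P\le t_1\cdots t_{m-2}\sqrt{t_{m-1}t_m}=\frac E{\sqrt{t_{m-1}t_m}}\le\frac Ew\cdot\frac N{\sqrt{a_{m-1}a_m}},
\]
and the claim follows from \eqref{eq:J}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bl1} V.~Blomer, \emph{Uniform bounds for Fourier coefficients of theta-series with arithmetic applications}, Acta Arith. \textbf{114} (2004), 1--21.

\bibitem{Bl2} V.~Blomer, \emph{Ternary quadratic forms, and sums of three squares with restricted variables}, CRM Proceedings and Lecture Notes, Amer. Math. Soc., 2008, pp.~1--17.

\bibitem{BGHM} P.~Buterus, F.~G\"otze, T.~Hille and G.~Margulis, \emph{Distribution of values of quadratic forms at integral points}, arXiv:1004.5123.

\bibitem{Fo} O.~M. Fomenko, \emph{Estimates of Petersson's inner squares of cusp forms and arithmetic applications}, J. Soviet Math. \textbf{53} (1991), 323--338.

\bibitem{Iw} H.~Iwaniec, \emph{Topics in classical automorphic forms}, Grad. Stud. Math., vol.~17, Amer. Math. Soc., 1997.

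\bibitem{KNS} I.~Khayutin, P.~D. Nelson and R.~S. Steiner, \emph{Theta functions, fourth moments of eigenforms, and the sup-norm problem II}, arXiv:2207.12351.

\bibitem{LLL} A.~K. Lenstra, H.~W. Lenstra, Jr. and L.~Lov\'asz, \emph{Factoring polynomials with rational coefficients}, Math. Ann. \textbf{261} (1982), 515--534.

\bibitem{Ro} J.~Rouse, \emph{Integers represented by positive-definite quadratic forms and Petersson inner products}, Acta Arith. \textbf{187} (2019), 81--100.

\bibitem{Sa} N.~T. Sardari, \emph{Quadratic forms and semiclassical eigenfunction hypothesis for flat tori}, Comm. Math. Phys. \textbf{358} (2018), 895--917.

\bibitem{Sch} N.~R. Scheithauer, \emph{The Weil representation of $\SL_2(\Z)$ and some applications}, Int. Math. Res. Not. (2009), no.~8, 1488--1545.

\bibitem{SP1} R.~Schulze-Pillot, \emph{Thetareihen positiv definiter quadratischer Formen}, Invent. Math. \textbf{75} (1984), 283--299.

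\bibitem{SP2} R.~Schulze-Pillot, \emph{On explicit versions of Tartakovski's theorem}, Arch. Math. \textbf{77} (2001), 129--137.

\bibitem{Sh} G.~Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. \textbf{97} (1973), 440--481.

\bibitem{Si} C.~L. Siegel, \emph{\"Uber die analytische Theorie der quadratischen Formen}, Ann. of Math. \textbf{36} (1935), 527--606.

\bibitem{Wa} F.~Waibel, \emph{Uniform bounds for norms of theta series and arithmetic applications}, arXiv:2012.04311.

\bibitem{WY} H.~Wang and S.~Yi, \emph{The Borisov--Nuer conjecture and root decompositions in even unimodular Lorentzian lattices}, arXiv:2610.38414.

\end{thebibliography}

\end{document}
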